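\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Om}
\newcommand{\Tm}{T_{\max}}
\newcommand{\norm}[2][]{\|#2\|_{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\title{A smoothing estimate and a short proof of the equi-integrability criterion for the Keller-Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the Neumann problem for the Keller-Segel system
\[
\left\{
\begin{array}{l}
u_t=\Delta u-\nabla\cdot(u\nabla v),\\[4pt]
v_t=\Delta v-v+u,
\end{array}
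\right.
\]
in a smoothly bounded domain $\Om\subset\R^N$, $N\ge2$. A theorem of Cao states that a solution is global and bounded if $\{u^{N/2}(\cdot,t)\}_{t\in(0,\Tm)}$ is equi-integrable. We give a short proof which estimates the maximum of $u$ directly. It uses one truncation, the standard bounds for the heat semigroup, and the variation-of-constants formula once for each equation. The argument also shows that an unbounded solution concentrates in $L^{N/2}$ at some point of $\Omb$, by an amount which depends only on $\Om$.

\medskip\noindent
{\bf Math Subject Classification (2020):} 35K55, 35B44, 35B45, 92C17
\end{abstract}

\section{Introduction}

Keller and Segel \cite{KS} described the aggregation of cells by a system whose simplest fully parabolic form is
\begin{equation}\label{eq:system}
\left\{
\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla v), &(x,t)\in\Om\times(0,T),\\[4pt]
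v_t=\Delta v-v+u, &(x,t)\in\Om\times(0,T),\\[4pt]
\pa_\nu u=\pa_\nu v=0, &(x,t)\in\pa\Om\times(0,T),\\[4pt]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), &x\in\Om.
\end{array}
\right.
\end{equation}
The cells, of density $u$, produce a signal of concentration $v$ and drift up its gradient. We refer to \cite{BBTW} for a survey. This feedback can lead to blow up. In the plane, solutions of mass below $4\pi$ are bounded \cite{NSY}, while some solutions of larger mass explode in finite time \cite{HV}. In balls of dimension $N\ge3$, blow up occurs at every positive mass \cite{W13}. It is therefore natural to ask which a priori information on $u$ rules it out.

In all that follows, $\Om\subset\R^N$ ($N\ge2$) is a bounded domain with smooth boundary and outer normal $\nu$. The data $u_0\in C^0(\Omb)$ and $v_0\in W^{1,\infty}(\Om)$ are nonnegative, and $(u,v)$ is the classical solution of \eqref{eq:system} with maximal existence time $\Tm\in(0,\infty]$; see Lemma \ref{lem:local}. We write $\norm[p]{\cdot}$ for the norm of $L^p(\Om)$ and $u(t)$ for $u(\cdot,t)$. The solution is called \emph{global and bounded} if
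\[
\Tm=\infty\qquad\mbox{and}\qquad
\sup_{t>0}\big(\norm[\infty]{u(t)}+\norm[W^{1,\infty}(\Om)]{v(t)}\big)<\infty.
\]
The classical answer to the above question is \cite[Lemma 3.2]{BBTW}:

\begin{proposition}\label{prop:lp}
If $\sup_{t\in(0,\Tm)}\norm[p]{u(t)}<\infty$ for some $p>\frac N2$, then $(u,v)$ is global and bounded.
\end{proposition}

For $N=2$ this fails at $p=\frac N2$, because the mass is conserved. Cao \cite[Theorem 1.2]{Cao} showed that the critical exponent is admissible under an equi-integrability assumption. Recall that a family $\mathcal G\subset L^1(\Om)$ is \emph{equi-integrable} if $\sup_{g\in\mathcal G}\int_E|g|\to0$ as the measure of $E\subset\Om$ tends to zero. The purpose of this note is a short proof of that theorem.

\begin{thm}[Cao]\label{thm:main}
Suppose that
\begin{equation}\label{eq:hyp}
\sup_{t\in(0,\Tm)}\norm[\frac N2]{u(t)}<\infty
\qquad\mbox{and}\qquad
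\{u^{\frac N2}(t)\}_{t\in(0,\Tm)}\mbox{ is equi-integrable.}
\end{equation}
Then $(u,v)$ is global and bounded.
\end{thm}

As noted in \cite{Cao}, the theorem of de la Vall\'ee-Poussin turns this into the following statement.

\begin{cor}\label{cor:f}
Let $f:[0,\infty)\to[0,\infty)$ be continuous with $f(s)/s^{\frac N2}\to\infty$ as $s\to\infty$. If $\io f(u(t))$ is bounded on $(0,\Tm)$, then $(u,v)$ is global and bounded.
\end{cor}

The proof in \cite{Cao} first constructs an extension operator which preserves equi-integrability, and uses it to derive a refined Gagliardo-Nirenberg inequality. It then combines this inequality with an $L^p$ energy estimate, elliptic $W^{2,p}$ theory and weighted maximal Sobolev regularity, and finally appeals to Proposition \ref{prop:lp}. We need none of these steps. In particular, Proposition \ref{prop:lp} is recovered as the case $f(s)=s^p$ of Corollary \ref{cor:f}.

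Our argument runs as follows. By truncation, \eqref{eq:hyp} gives $\norm[\infty]{e^{s\Delta}u(t)}\le K+\ep/s$ with $\ep$ as small as we like. If $M$ is the maximum of $u$ up to some time, the second equation then yields $|\nabla v|\le C+C\sqrt{\ep M}$. The first equation, integrated over a time interval of length $1/M$, now gives
\[
M\le C+C\sqrt M+(\ep+c\sqrt\ep)M
\]
with $c$ depending only on $\Om$, and this bounds $M$.

The individual devices have precedents. Estimating a supremum in terms of itself by semigroup bounds is the method of \cite[Lemma 3.2]{BBTW} for $p>\frac N2$. Truncation at a fixed height is a standard way to gain a small constant, used for instance in \cite{BHN}. The splitting of the integral in Lemma \ref{lem:gradv} is in the spirit of Hedberg \cite{Hed}. The bound on $e^{s\Delta}u(t)$ is a smallness condition in the critical Besov space $B^{-2}_{\infty,\infty}$, up to a bounded part. For nonnegative functions this corresponds to the Morrey norm in the small data theory of \cite{LR}. The closest arguments we know concern the Navier-Stokes equations, where smallness in $B^{-1}_{\infty,\infty}$ implies regularity \cite{CS,FGL,HL}; in particular, \cite{FGL} works on a time scale set by the $L^\infty$ norm of the solution.

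With one further linear estimate, the same proof describes unbounded solutions.

\begin{thm}\label{thm:blowup}
There is $\eta>0$, depending only on $\Om$, with the following property. If $u$ is unbounded in $\Om\times(0,\Tm)$, then there is $x_0\in\Omb$ such that
\[
\sup_{t\in(0,\Tm)}\int_{B_\rho(x_0)\cap\Om}u^{\frac N2}(t)>\eta\qquad\mbox{for all }\rho>0.
\]
In particular, $\{u^{\frac N2}(t)\}_{t\in(0,\Tm)}$ is not equi-integrable.
\end{thm}

A statement of this form, with a constant that may depend on the solution, is given in \cite[Theorem 1.5]{Cao} as a rephrasing of the loss of equi-integrability. A general family can lose equi-integrability through many small, evenly spread peaks, so we prove concentration separately, and we allow $x_0\in\pa\Om$. For finite time blow up in the plane, finer local information is available \cite{NSS,HW}.

\section{A smoothing estimate}

Let $(e^{s\Delta})_{s\ge0}$ be the Neumann heat semigroup in $\Om$. It is symmetric, preserves order and leaves constants fixed; hence it is a contraction on $L^\infty(\Om)$. We quote the standard estimates \cite[Lemma 1.3 (i), (ii)]{W10}. There are $C,\lambda_1>0$, depending only on $\Om$, such that for $1\le q\le p\le\infty$, $s>0$ and $\varphi\in L^q(\Om)$,
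\begin{align}
\norm[p]{e^{s\Delta}\varphi}&\le C\big(1+s^{-\frac N2(\frac1q-\frac1p)}\big)e^{-\lambda_1s}\norm[q]{\varphi}
\qquad\mbox{if }\io\varphi=0,\label{eq:W1}\\
\norm[p]{\nabla e^{s\Delta}\varphi}&\le C\big(1+s^{-\frac12-\frac N2(\frac1q-\frac1p)}\big)e^{-\lambda_1s}\norm[q]{\varphi}.\label{eq:W2}
\end{align}
We only need the following consequences.

\begin{lem}\label{lem:heat}
There is $k\ge1$, depending only on $\Om$, such that
\begin{align}
\norm[\infty]{e^{s\Delta}\varphi}&\le k(1+s^{-1})\norm[\frac N2]{\varphi},\label{eq:h1}\\
\norm[\infty]{\nabla e^{s\Delta}\varphi}&\le ks^{-\frac12}\norm[\infty]{\varphi},\label{eq:h2}\\
\norm[\infty]{e^{s\Delta}\nabla\cdot F}&\le ks^{-\frac12}\norm[\infty]{F}\label{eq:h3}
\end{align}
for all $s>0$, all $\varphi\in L^\infty(\Om)$ and all $F\in C^1(\Omb;\R^N)$ with $F\cdot\nu=0$ on $\pa\Om$.
\end{lem}

\begin{proof}
For \eqref{eq:h1}, subtract the mean of $\varphi$ and apply \eqref{eq:W1} with $q=\frac N2$ and $p=\infty$. Since $(1+s^{\frac12})e^{-\lambda_1s}$ is bounded, \eqref{eq:W2} with $q=p$ gives $\norm[p]{\nabla e^{s\Delta}\varphi}\le ks^{-\frac12}\norm[p]{\varphi}$ for $p\in\{1,\infty\}$. The case $p=\infty$ is \eqref{eq:h2}. The case $p=1$ gives \eqref{eq:h3} by duality, because
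\[
\Big|\io\psi\,e^{s\Delta}\nabla\cdot F\Big|=\Big|\io F\cdot\nabla e^{s\Delta}\psi\Big|
\le ks^{-\frac12}\norm[\infty]{F}\norm[1]{\psi}\qquad\mbox{for all }\psi\in C_0^\infty(\Om).\qedhere
\]
\end{proof}

The constant $k$ is fixed from now on. On equi-integrable families, the coefficient of $s^{-1}$ in \eqref{eq:h1} can be made arbitrarily small.

\begin{lem}\label{lem:smoothing}
Let $\mathcal F\subset L^\infty(\Om)$ be a family of nonnegative functions such that $\{\varphi^{\frac N2}\}_{\varphi\in\mathcal F}$ is bounded in $L^1(\Om)$ and equi-integrable. Then for each $\ep>0$ there is $K>0$ such that
\[
\norm[\infty]{e^{s\Delta}\varphi}\le K+\frac\ep s\qquad\mbox{for all }s>0\mbox{ and }\varphi\in\mathcal F.
\]
\end{lem}

\begin{proof}
By Chebyshev's inequality, $|\{\varphi>L\}|\to0$ as $L\to\infty$, uniformly in $\varphi\in\mathcal F$. Equi-integrability therefore provides $L>0$ with $\norm[\frac N2]{(\varphi-L)_+}\le\ep/k$ for all $\varphi\in\mathcal F$. Since $0\le\varphi\le L+(\varphi-L)_+$, \eqref{eq:h1} gives $0\le e^{s\Delta}\varphi\le L+\ep(1+s^{-1})$. Take $K:=L+\ep$.
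\end{proof}

\section{Preliminaries for the Keller-Segel model}

The standard local theory \cite[Lemma 3.1]{BBTW} specifies the solution under consideration.

\begin{lem}\label{lem:local}
There are $\Tm\in(0,\infty]$ and a unique pair of nonnegative functions
\[
u,v\in C^0(\Omb\times[0,\Tm))\cap C^{2,1}(\Omb\times(0,\Tm)),\qquad
v\in L^\infty_{loc}([0,\Tm);W^{1,\infty}(\Om)),
\]
which solve \eqref{eq:system} classically. If $\Tm<\infty$, then $\norm[\infty]{u(t)}+\norm[W^{1,\infty}(\Om)]{v(t)}$ is unbounded on $(0,\Tm)$.
\end{lem}

In \cite{BBTW} this is formulated in $W^{1,q}(\Om)$ with $q>N$. We take $q=\infty$, as in \cite{Cao}; the choice affects only the norm in which $v$ is bounded near $t=0$.

For $0<\tau<t<\Tm$, the variation-of-constants formulas read
\begin{align}
v(t)&=e^{-t}e^{t\Delta}v_0+\int_0^te^{-s}e^{s\Delta}u(t-s)\,ds,\label{eq:duhv}\\
u(t)&=e^{\tau\Delta}u(t-\tau)-\int_0^\tau e^{s\Delta}\nabla\cdot(u\nabla v)(t-s)\,ds.\label{eq:duhu}
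\end{align}
At positive times $u\nabla v$ belongs to $C^1(\Omb;\R^N)$ and is tangential on $\pa\Om$, so \eqref{eq:h3} applies to it.

The hypothesis of Theorem \ref{thm:main} will enter only through the inequality
\begin{equation}\label{eq:H}
\norm[\infty]{e^{s\Delta}u(t)}\le K+\frac\ep s\qquad\mbox{for all }s>0\mbox{ and }t\in(0,\Tm).
\end{equation}
We first record what it says about the signal.

\begin{lem}\label{lem:gradv}
Assume \eqref{eq:H} with some $K,\ep>0$. Let $T\in(0,\Tm)$ and $M>0$ be such that $u\le M$ in $\Om\times(0,T]$. Then
\[
\norm[\infty]{\nabla v(t)}\le kt^{-\frac12}\norm[\infty]{v_0}+3kK+8k\sqrt{\ep M}\qquad\mbox{for all }t\in(0,T].
\]
\end{lem}

\begin{proof}
For $\sigma>0$ and $t'\in(0,T]$, the function $e^{\sigma\Delta}u(t')$ is bounded both by $M$ and by $K+\ep/\sigma$. Hence \eqref{eq:h2} gives
\[
\norm[\infty]{\nabla e^{2\sigma\Delta}u(t')}\le k\sigma^{-\frac12}\norm[\infty]{e^{\sigma\Delta}u(t')}
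\le k\sigma^{-\frac12}\Big(K+\min\Big\{M,\frac\ep\sigma\Big\}\Big).
\]
Taking the gradient in \eqref{eq:duhv} and substituting $s=2\sigma$, we find
\[
\norm[\infty]{\nabla v(t)}\le kt^{-\frac12}\norm[\infty]{v_0}
+2kK\int_0^\infty\sigma^{-\frac12}e^{-2\sigma}\,d\sigma
+2k\int_0^\infty\sigma^{-\frac12}\min\Big\{M,\frac\ep\sigma\Big\}\,d\sigma.
\]
The first integral is $\sqrt{\pi/2}<\frac32$. The second, split at $\sigma=\ep/M$, is $2\sqrt{\ep M}+2\sqrt{\ep M}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to insert this bound into the first equation, on the time scale $1/M$.

\begin{lem}\label{lem:main}
If \eqref{eq:H} holds with $\ep:=(34k^2)^{-2}$ and some $K>0$, then $(u,v)$ is global and bounded.
\end{lem}

\begin{proof}
Fix $t_0\in(0,\frac12\Tm)$ and put
\[
A:=kt_0^{-\frac12}\norm[\infty]{v_0}+3kK,\qquad
M_0:=\max\Big\{\frac1{t_0},\ \max_{\Omb\times[0,2t_0]}u\Big\}.
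\]
Given $T\in(0,\Tm)$, let $M$ be the maximum of $u$ over $\Omb\times[0,T]$, attained at time $t$. Suppose that $M>M_0$. Then $t>2t_0$ and $\tau:=1/M<t_0$. Thus $[t-\tau,t]\subset(t_0,T]$, and on this interval Lemma \ref{lem:gradv} gives $\norm[\infty]{u\nabla v}\le M(A+8k\sqrt{\ep M})$. By \eqref{eq:duhu}, \eqref{eq:H} and \eqref{eq:h3},
\begin{align*}
M=\norm[\infty]{u(t)}
&\le K+\frac\ep\tau+2k\sqrt\tau\,M\big(A+8k\sqrt{\ep M}\big)\\
&=K+2kA\sqrt M+\big(\ep+16k^2\sqrt\ep\big)M.
\end{align*}
Here $\ep+16k^2\sqrt\ep\le17k^2\sqrt\ep=\frac12$ and $2kA\sqrt M\le\frac14M+4k^2A^2$, so that $M\le4K+16k^2A^2$. As $T$ was arbitrary,
\[
u\le\max\{M_0,\ 4K+16k^2A^2\}\qquad\mbox{in }\Om\times(0,\Tm).
\]
Now $v$ is bounded by \eqref{eq:duhv}. Its gradient is bounded for $t\ge t_0$ by Lemma \ref{lem:gradv}, and for $t<t_0$ by Lemma \ref{lem:local}. The last assertion of Lemma \ref{lem:local} then forces $\Tm=\infty$.
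\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:hyp}, Lemma \ref{lem:smoothing} applies to $\mathcal F=\{u(t)\}_{t\in(0,\Tm)}$ and yields \eqref{eq:H} with $\ep=(34k^2)^{-2}$. Lemma \ref{lem:main} completes the proof.
\end{proof}

\section{Blow up behavior}

This section is not needed for Theorem \ref{thm:main}. We use the Gaussian bound for the Neumann heat kernel $G$ \cite[Theorem 3.2.9]{Dav}: there are $C,c>0$ such that
\begin{equation}\label{eq:gauss}
0\le G(x,y,s)\le C\max\{1,s^{-\frac N2}\}\,e^{-c|x-y|^2/s}\qquad\mbox{for all }x,y\in\Om\mbox{ and }s>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Let $\ep:=(34k^2)^{-2}$ and $\eta:=(\ep/k)^{\frac N2}$, and suppose that no point $x_0$ has the stated property. Then $\Omb$ is covered by open balls $B$ with $\sup_t\int_{B\cap\Om}u^{\frac N2}(t)\le\eta$. By compactness, there is $\rho>0$ such that each ball $B_\rho(x)$ with $x\in\Om$ lies in one of them. Hence
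\[
\norm[\frac N2]{u(t)\chi_{B_\rho(x)}}\le\frac\ep k\qquad\mbox{for all }x\in\Om\mbox{ and }t\in(0,\Tm).
\]
By \eqref{eq:gauss}, there is $C_\rho>0$ with $G(x,y,s)\le C_\rho$ whenever $|x-y|\ge\rho$ and $s>0$. Also, integrating the first equation in \eqref{eq:system} gives $\io u(t)=\io u_0$. We split $u(t)$ into its parts inside and outside $B_\rho(x)$ and apply \eqref{eq:h1} to the first part. This gives
\[
0\le\big(e^{s\Delta}u(t)\big)(x)\le\ep(1+s^{-1})+C_\rho\io u_0
\]
for all $x\in\Om$, $s>0$ and $t\in(0,\Tm)$. So \eqref{eq:H} holds, and $u$ is bounded by Lemma \ref{lem:main}, a contradiction. The final assertion follows because $|B_\rho(x_0)|\to0$ as $\rho\to0$.
\end{proof}

\end{document}
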